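\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\def\tr{\operatorname{tr}}
\def\AD{\mathrm{A\!D}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ee{\mathrm{e}}

\begin{document}

\title{A short proof of the edge limit theorem for corners of time-dependent Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sodin showed that the largest eigenvalues of the corners of a time-dependent
Wigner matrix converge to a universal random process in two parameters. We give
a short, self-contained proof. The reduction to Gaussian entries is a Lindeberg
argument in which the test function carries its own a priori bound, so that it
needs neither a count of paths nor a local semicircle law. In the Gaussian case,
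Wick's formula turns the Laplace transform into a convergent series of Riemann
sums.
\end{abstract}

\section{Introduction}

Let $H_\tau=(H_\tau(i,j))_{i,j\ge1}$, $|\tau|\le1$, be an infinite Hermitian
matrix whose entries with $i\le j$ are independent random processes. Fix
$\beta\in\{1,2\}$. The off-diagonal entries are normalised by
\begin{enumerate}
\item[A0)] $\EE|H_\tau(i,j)|^2=1$ for $i\ne j$,
\end{enumerate}
and we make the three assumptions of Sodin \cite{S}:
\begin{enumerate}
\item[A1)] each process $\tau\mapsto H_\tau(i,j)$ has the same law as its negative;
\item[A2)] $\EE|H_\tau(i,j)|^{2m}\le(C_0m)^m$ for all $m\ge1$;
\item[A3$_\beta$)] uniformly in $i\ne j$, as $\tau,\tau'\to0$,
\[\begin{split}
\EE H_\tau(i,j)H_{\tau'}(j,i)&=1-|\tau-\tau'|+o(|\tau|+|\tau'|),\\
\EE H_\tau(i,j)H_{\tau'}(i,j)&=(2-\beta)\big(1-|\tau-\tau'|+o(|\tau|+|\tau'|)\big).
\end{split}\]
\end{enumerate}
We write $H^{(N)}_\tau$ for the upper left $N\times N$ corner.

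\paragraph{Example 1: Dyson Brownian motion}
This is the centred Gaussian Hermitian matrix $G_\tau$ with covariance
\begin{equation}\label{eq:cov}
\EE\,G_\tau(a,b)G_{\tau'}(c,d)
=\ee^{-|\tau-\tau'|}\big(\delta_{ad}\delta_{bc}+(2-\beta)\delta_{ac}\delta_{bd}\big).
\end{equation}
Each of its corners is a GOE ($\beta=1$) or GUE ($\beta=2$) matrix.

\paragraph{Example 2: Resampling}
Start from a Wigner matrix with symmetric subgaussian entries and the
off-diagonal second moments of $G_0$. Replace each entry by an independent copy
whenever its own Poisson clock of rate one rings.

\paragraph{Edge scaling}
Let $M$ be a large parameter. If $A$ is an $N\times N$ Hermitian matrix with
eigenvalues $\xi_1\ge\dots\ge\xi_N$, put
\[ \lambda_j(A)=M^{1/6}\big(\xi_j-2\sqrt N\big), \]
and $\lambda_j(A)=-\infty$ for $j>N$. Define
\[ {}_M\lambda_j(s,t)=\lambda_j\big(H^{(N)}_\tau\big),\qquad
\tau=sM^{-1/3},\quad N=M+2tM^{2/3}, \]
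when $N$ is an integer, and by linear interpolation in $t$ otherwise. For fixed
$j,s,t$ this makes sense once $M$ is large. The main result of \cite{S} is the
following.

\begin{thm}\label{thm:main}
For each $\beta\in\{1,2\}$ there is a non-trivial random process
\[ \AD_\beta(s,t)=(\lambda_1(s,t)\ge\lambda_2(s,t)\ge\cdots),\qquad(s,t)\in\RR^2, \]
with real coordinates, such that under A0)--A3$_\beta$) the finite-dimensional
distributions of $({}_M\lambda_j(s,t))_{j,s,t}$ converge to those of
$\AD_\beta$ as $M\to\infty$.
\end{thm}

Our purpose is to give a simpler proof. With a few more lines it also yields the
second theorem of \cite{S}.

\begin{thm}\label{thm:prop}
\begin{enumerate}
\item The law of $(\AD_\beta(s_p,t_p))_{p\le k}$ is determined by $\beta$ and
the distances $d_{pr}=|s_p-s_r|+|t_p-t_r|$.
\item There is a modification of $\AD_\beta$ in which all the $\lambda_j$ are
continuous on $\RR^2$.
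\end{enumerate}
\end{thm}

The third theorem of \cite{S}, on functional convergence for unimodular entries,
is not treated here.

\paragraph{The normalisation}
Condition A0) holds in both examples and is implicit in \cite{S}, where estimates
for entries of unit variance are applied at every $\tau$. We list it because
A3$_\beta$) only gives variance $1+o(|\tau|)$, and with that alone
Theorem~\ref{thm:main} is false. Indeed, $(1+\tau^2)G_\tau$ satisfies
A1)--A3$_\beta$), and its limit is that of $G_\tau$ shifted by $2s^2$.

One may weaken A0) to $\EE|H_\tau(i,j)|^2=1+o(\tau^2)$, uniformly in $i\neq j$,
which is sharp by the same example. Dividing the off-diagonal entries by their
standard deviations then preserves A1)--A3$_\beta$) near $\tau=0$. By
(\ref{eq:norm}) below, it changes a corner by a matrix of norm $o(M^{-1/6})$ in
probability, and this does not affect the limit.

\subsection{Previous results}

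\paragraph{Gaussian matrices}
At a single point, $\AD_\beta$ is the edge limit of the GOE or GUE, the
Airy$_\beta$ point process of Tracy and Widom \cite{TW1,TW2} and Forrester
\cite{F}. For $\beta=2$, the limit in $s$ was found in \cite{Mac,FNH} and the
limit in $t$ in \cite{FN}. Gorin, Xu and Zhang \cite{GXZ} obtained these two
one-parameter limits for every $\beta>0$; see also Huang and Zhang \cite{HZ}.

\paragraph{The moment method}
Soshnikov \cite{Sosh} proved edge universality for one matrix by counting closed
paths of length of order $N^{2/3}$. The hard part is to control the paths that
use an edge more than twice. Feldheim and Sodin \cite{FS} gave another proof
through non-backtracking paths. The proof of Theorem~\ref{thm:main} in \cite{S}
imports the main estimates of both papers, and appeals to the determinantal or
Pfaffian structure to settle a moment problem.

\paragraph{Comparison methods}
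Lindeberg's method was applied to random matrices by Chatterjee \cite{Ch}, and at
the edge by Tao and Vu \cite{TV2} and by Erd\H{o}s, Yau and Yin \cite{EYY}. Lee
and Yin \cite{LY} reached the optimal tail condition for one matrix. Bao,
Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{BCEHK} compared the joint edge
statistics of two corners with the Gaussian ones. These results at the edge need
a local semicircle law for the non-Gaussian matrix, and local laws are also the
main input when the loop equations of Bourgade and Huang \cite{BH} are used to
prove universality. In return, such methods can handle non-zero third moments,
whereas we make use of A1).

\paragraph{Origin of the ideas used below}
The interpolation in Lemma~\ref{l:lind} is that of Knowles and Yin \cite{KY},
who also showed that comparison can transfer resolvent bounds from the Gaussian
case; they do so by a bootstrap in the spectral parameter. A smooth cutoff on
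auxiliary spectral quantities appears in Tao and Vu \cite{TV1}. The resolvent to
the right of the spectrum is familiar as a barrier from \cite{BSS}. What we add
is a single cutoff, on the diagonal of this positive resolvent, which controls
its own derivatives. The comparison then closes in one step.

In the Gaussian case, the reduction of gluings to diagrams goes back to Okounkov
\cite{Ok}. Its exact form in terms of Chebyshev polynomials is in Liu and Zou
\cite{LZ}, and the dependence on $d_{pr}$ arises as in \cite{S}. We expand the
exponential instead of a power, which removes the left edge of the spectrum and
all parity constraints, and we count diagrams by a second use of Wick's formula.

\subsection{Plan of the following sections}

Section~\ref{s:comp} compares $H$ with $G$ and uses no information about the
spectrum of either. Section~\ref{s:gauss} computes the limiting mixed moments for
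$G$, and Section~\ref{s:pp} deduces the convergence of its eigenvalues. The
theorems are proved in Section~\ref{s:pf}.

Besides Wick's formula and the invariance of the GOE and GUE, we quote only two
textbook estimates \cite[Sections~4.4 and~5.2]{V}. First, if an $N\times N$
Hermitian matrix $A$ has independent centred entries on and above the diagonal,
obeying the bound in A2), then
\begin{equation}\label{eq:norm}
\PP\{\|A\|\ge x\sqrt N\}\le2\ee^{-cNx^2}\qquad(x\ge C),
\end{equation}
where $c,C>0$ depend only on $C_0$. Second, for Theorem~\ref{thm:prop} only: a
centred $1$-Lipschitz function of a standard Gaussian vector has sixth moment
bounded by an absolute constant.

\paragraph{Notation}
We fix points $(s_p,t_p)$, $1\le p\le k$, not necessarily distinct, and take
\begin{equation}\label{eq:regime}
\tau_p=s_pM^{-1/3},\qquad N_p=M+(2t_p+o(1))M^{2/3}\in\mathbb N.
\end{equation}
We abbreviate $H_p=H^{(N_p)}_{\tau_p}$ and $G_p=G^{(N_p)}_{\tau_p}$, and assume
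$M$ so large that $M/2\le N_p\le2M$. Constants $C$ never depend on $M$.

\section{Reduction to Gaussian entries}\label{s:comp}

Fix $L\in\RR$. For a Hermitian matrix $A$ of size $N\in[M/2,2M]$ with
$\lambda_1(A)<L$, set
\[ R=\big(L-M^{1/6}(A-2\sqrt N)\big)^{-1},\qquad Q=M^7\sum_{a=1}^NR_{aa}^{12}. \]
The matrix $R$ is positive definite, with eigenvalues $1/(L-\lambda_j(A))$. We
call $Q,\tr R^2,\tr R^3,\dots$ the \emph{observables} of $A$. The traces encode
the eigenvalues. The role of $Q$ is to bound the entries of $R$; it is of order
one when these have their natural size $R_{aa}\approx M^{-2/3}$.

A \emph{test function} is a function of Hermitian matrices $A_p$ of sizes $N_p$
given by
\[ F(A_1,\dots,A_k)=f\Big(\big(Q(A_p),\tr R(A_p)^2,\dots,\tr R(A_p)^m\big)_{p\le k}\Big) \]
if all $\lambda_1(A_p)<L$, and by $F=0$ otherwise. Here $m\ge2$ and
$f\in C_c^\infty(\RR^{km})$ do not depend on $M$. On the support of $F$, all the
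$Q(A_p)$ and $\tr R(A_p)^2$ are bounded by a constant $K$. In particular
$\lambda_1(A_p)\le L-K^{-1/2}$ there, so $F$ is smooth everywhere.

\begin{lemma}\label{l:comp}
For every test function, $\EE F(H_1,\dots,H_k)-\EE F(G_1,\dots,G_k)\to0$.
\end{lemma}

The proof combines a deterministic estimate with a form of Lindeberg's principle.
Let $\partial_{ij}$ be the derivative in $A(i,j)$, the entries $A(i,j)$ and
$A(j,i)$ being treated as independent variables (Wirtinger derivatives). Put
$\kappa=M^{-7/12}$.

\begin{lemma}\label{l:der}
Suppose that $Q\le K$ and $\tr R^2\le K$ at $A$. Then there are numbers
$w_i\ge0$, depending on $A$, such that for every observable $Y$:
\begin{enumerate}
\item[(a)] $w_i\le C\kappa$ and $\sum_iw_i\le C$;
\item[(b)] any derivative of $Y$ of order $1\le l\le5$, composed of
$\partial_{ij}$ and $\partial_{ji}$, has modulus at most
$CM^{l/6}\kappa^{l-1}(w_i+w_j)$;
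\item[(c)] $\sum_{i,j}\big(|\partial_{ij}Y|^2+|\partial_{ij}^2Y|\big)\le CM^{1/3}$.
\end{enumerate}
The constant $C$ depends only on $K$ and on which observable is considered.
\end{lemma}

\begin{proof}
We use repeatedly that $|S_{ab}|^2\le S_{aa}S_{bb}$ for a positive semidefinite
matrix $S$. By assumption $R_{aa}\le C\kappa$ and $\|R\|\le C$. Hence, for each
fixed $n\geq1$, we have $R^n\le CR$ as quadratic forms, and all entries of $R^n$
are $O(\kappa)$. Let
\[ D=M^7\operatorname{diag}(R_{aa}^{11}),\qquad W=R^2+RDR,\qquad w_i=W_{ii}. \]
Since $|R_{ai}|^2\le R_{aa}R_{ii}$ and $(R^2)_{aa}\le CR_{aa}$,
\[ w_i\le(C+Q)R_{ii},\qquad
\sum_iw_i=\tr R^2+M^7\sum_aR_{aa}^{11}(R^2)_{aa}\le K+CQ. \]
This proves (a).

All derivatives are computed from $\partial_{ij}R_{ab}=M^{1/6}R_{ai}R_{jb}$. A
derivative of order $l$ of $\tr R^m$ is $M^{l/6}$ times a bounded number of
products of $l$ entries $(R^n)_{bc}$, with $b,c\in\{i,j\}$ and with exponents
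$n\ge1$ adding up to $m+l$. One exponent is at least $2$. For it $R^n\le CW$, so
the corresponding entry is $O(w_i+w_j)$. The other $l-1$ entries are $O(\kappa)$.

Similarly, a derivative of order $l$ of $R_{aa}^{12}$ is $M^{l/6}$ times a
bounded number of products. Each consists, for some $1\le n\le l$, of
$R_{aa}^{12-n}$, of $n$ factors $R_{ab}R_{ca}$ and of $l-n$ factors $R_{bc}$,
where $b,c\in\{i,j\}$ may vary from factor to factor. We have
\[ |R_{ab}R_{ca}|\le|R_{ai}|^2+|R_{aj}|^2\le C\kappa R_{aa}. \]
Use the first bound for one of the $n$ factors and the second for the rest. The
product is then at most $C\kappa^{l-1}R_{aa}^{11}(|R_{ai}|^2+|R_{aj}|^2)$.
Multiplying by $M^7$ and summing over $a$ completes the proof of (b).

For (c), note that $\partial_{ij}Y=M^{1/6}S_{ji}$, where $S=mR^{m+1}$ or
$S=12RDR$. In both cases $0\le S\le CW$, so
$|\partial_{ij}Y|^2\le CM^{1/3}w_iw_j$. Finally,
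\[\begin{split}
\partial_{ij}^2\tr R^m&=mM^{1/3}\sum_{n=1}^{m+1}(R^n)_{ji}(R^{m+2-n})_{ji},\\
\partial_{ij}^2R_{aa}^{12}&=M^{1/3}\big(132R_{aa}^{10}R_{ai}^2R_{ja}^2
+24R_{aa}^{11}R_{ai}R_{ji}R_{ja}\big).
\end{split}\]
We have $\sum_{i,j}|(R^n)_{ji}|^2\le C$ and $\sum_i|R_{ai}|^2\le CR_{aa}$. By the
Cauchy--Schwarz inequality, the moduli of the two expressions, summed over $i,j$,
are therefore at most $CM^{1/3}$ and $CM^{1/3}R_{aa}^{12}$.
\end{proof}

\begin{lemma}\label{l:lind}
Let $x=(x_b)$ and $y=(y_b)$ be finite families of independent, symmetrically
distributed real random vectors, with $\dim x_b=\dim y_b$. Put
$\Delta_b=\operatorname{Cov}x_b-\operatorname{Cov}y_b$. Let $F$ be smooth and
bounded, with bounded derivatives up to order five, and let $D_b$ denote
differentiation in the block $b$. Then
\begin{multline*}
|\EE F(x)-\EE F(y)|\le\sup_z\sum_b|\langle\Delta_b,D_b^2F(z)\rangle|\\
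+C\sup_z\sum_b|D_b^4F(z)|+C\sum_b\sup_z|D_b^5F(z)|,
\end{multline*}
where $C$ depends only on a bound for the dimensions and the fifth moments of the
blocks.
\end{lemma}

\begin{proof}
For $0\le u\le1$ let $z$ be independent of $x,y$ and have independent blocks, the
law of $z_b$ being $u\operatorname{Law}(x_b)+(1-u)\operatorname{Law}(y_b)$. Let
$g_b$ be $F$ as a function of the block $b$, the other blocks being frozen at
$z$. Then
\[ \frac{d}{du}\EE F(z)=\sum_b\EE[g_b(x_b)-g_b(y_b)]. \]
Write $\EE_b$ for the expectation over $x_b,y_b,z_b$, and $\mu_b=\sup|D_b^5F|$.
As the odd moments vanish, Taylor's formula at $0$ gives
\[\begin{split}
\EE_b[g_b(x_b)-g_b(y_b)]&=\tfrac12\langle\Delta_b,D^2g_b(0)\rangle+O(|D^4g_b(0)|+\mu_b),\\
D^2g_b(0)&=\EE_bD^2g_b(z_b)+O(|D^4g_b(0)|+\mu_b),\\
|D^4g_b(0)|&\le\EE_b|D^4g_b(z_b)|+O(\mu_b).
\end{split}\]
Substitute the last two lines into the first and note that
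$D^lg_b(z_b)=D_b^lF(z)$. It remains to sum over $b$ and integrate over $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:comp}]
Apply Lemma~\ref{l:lind} with $b=(i,j)$, $i\le j\le2M$, and with the blocks
$x_b=(H_{\tau_p}(i,j))_{p\le k}$, $y_b=(G_{\tau_p}(i,j))_{p\le k}$, regarded as
real vectors. Outside the support of $F$ all derivatives vanish. On the support,
Lemma~\ref{l:der} applies to each $A_p$. Let $w_i$ be the sum of the $k$
corresponding weights, each taken to be zero for $i>N_p$. By the chain rule, (a)
and (b),
\[ |D_b^lF|\le CM^{l/6}\kappa^{l-1}(w_i+w_j)\qquad(1\le l\le5). \]
Consequently, at every point,
\[\begin{split}
\sum_b|D_b^4F|&\le CM^{2/3}\kappa^3M=CM^{-1/12},\\
\sum_b\sup|D_b^5F|&\le CM^2M^{5/6}\kappa^5=CM^{-1/12}.
\end{split}\]
The diagonal blocks contribute at most $CM^{1/3}\kappa=CM^{-1/4}$ to the second
order term.

For $i<j$, let $\partial^p$ denote differentiation in the matrix $A_p$. Then
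\[ \langle\Delta_b,D_b^2F\rangle=\sum_{p,r}\sum_{\sigma,\sigma'}
\big(\EE H_{\tau_p}(\sigma)H_{\tau_r}(\sigma')-\EE G_{\tau_p}(\sigma)G_{\tau_r}(\sigma')\big)\,
\partial^p_\sigma\partial^r_{\sigma'}F, \]
where $\sigma,\sigma'\in\{(i,j),(j,i)\}$. By A3$_\beta$), the coefficients are
$o(M^{-1/3})$, uniformly in $i,j$. By A0), those with $p=r$ and
$\sigma\ne\sigma'$ vanish. Each remaining derivative of $F$ is at most
$C\sum_Y(|\partial_{ij}Y|^2+|\partial_{ij}^2Y|)$, where $Y$ runs over the $km$
arguments of $f$; here we use the chain rule and the fact that $Y$ is real on
Hermitian matrices. By (c), the sum over $i<j$ is $o(M^{-1/3})\,M^{1/3}=o(1)$.
\end{proof}

\section{Asymptotics of Gaussian moments}\label{s:gauss}

In this section the constants $C$ are absolute unless stated otherwise. For
$\alpha>0$ put
\[ Z_p(\alpha)=\sum_j\exp\big(\alpha\lambda_j(G_p)\big). \]

\begin{lemma}\label{l:mom}
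There are deterministic numbers $0\le\zeta_p(\alpha)\le C\alpha^{-3/2}$, depending
only on $\alpha,N_p,M$ and tending to $(4\pi\alpha^3)^{-1/2}$ as $M\to\infty$,
for which the moments
\[ \mathcal M=\EE\prod_{p=1}^k\big(Z_p(\alpha_p)-\zeta_p(\alpha_p)\big) \]
have the following properties.
\begin{enumerate}
\item If $\sum_p\alpha_p\le1$, then
$0\le\mathcal M\le Ck^{2k/3}\prod_p\alpha_p^{-1/2}$.
\item For all $\alpha_1,\dots,\alpha_k>0$, $\mathcal M$ converges to a finite
limit which depends only on $\beta$, the $\alpha_p$ and the distances $d_{pr}$.
\end{enumerate}
\end{lemma}

The limit is given in (\ref{eq:limit}). We first derive an exact formula for
$\mathcal M$.

\paragraph{Gluings}
Take $k$ numbered oriented polygons with $n_1,\dots,n_k$ sides and one marked
corner each. A \emph{gluing} splits the sides into pairs and identifies the two
sides of each pair. For $\beta=2$ they are identified in opposite directions; for
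$\beta=1$ either direction may be chosen. The pairs are the \emph{edges} of the
gluing, and the classes of identified corners are its \emph{vertices}. The degree
of a vertex is its number of corners, and a vertex of degree one is a
\emph{leaf}. For an edge $e$, we always denote by $p,r$ the numbers of the
polygons on its two sides; they may coincide.

Put $X_p=G_p/\sqrt{N_p}$. Wick's formula and (\ref{eq:cov}) give
\begin{equation}\label{eq:wick}
\EE\prod_{p=1}^k\tr X_p^{n_p}=\sum_{\text{gluings}}\ \prod_vN(v)
\prod_e\frac{\ee^{-|\tau_p-\tau_r|}}{\sqrt{N_pN_r}}.
\end{equation}
Here $N(v)$, the number of choices for the matrix index at the vertex $v$, is the
least size among the matrices whose polygons have a corner in $v$. A polygon with
no sides counts as a single vertex. We call the summand the \emph{weight} of the
gluing.

Define the Chebyshev polynomials $P_n$ by $P_n(z+z^{-1})=z^n+z^{-n}$, and put
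$\widetilde P_n=P_n+\delta_{n,2}$. Then, for $n_1,\dots,n_k\ge1$,
\begin{equation}\label{eq:leafless}
\EE\prod_{p=1}^k\tr\widetilde P_{n_p}(X_p)
=\text{total weight of the gluings without leaves}.
\end{equation}
This is inclusion--exclusion over the set of corners that are required to be
leaves. A corner is a leaf exactly when it lies between two distinct sides that
are folded onto each other. Deleting these two sides leaves the weight unchanged,
since the leaf contributes $N_p$ and its edge $1/N_p$. For $n\ge3$, no two leaves
are adjacent corners of an $n$-gon, and $j$ pairwise non-adjacent corners can be
chosen in $\frac n{n-j}\binom{n-j}j$ ways. So inclusion--exclusion replaces $x^n$
by
\[ \sum_{0\le j\le n/2}(-1)^j\frac n{n-j}\binom{n-j}jx^{n-2j}=P_n(x). \]
A $1$-gon has no leaves, and $P_1(x)=x$. For a $2$-gon, each of the three
non-empty sets of corners forces the same folding, and we get
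$x^2-2+1=\widetilde P_2(x)$.

\paragraph{Diagrams}
A \emph{diagram} is a gluing without leaves, with all $n_p\ge1$, in which every
vertex of degree two contains a marked corner. Consider an unmarked vertex of
degree two in a gluing without leaves. It joins two distinct edges: a loop there
would be a whole connected component, and every component contains a marked
corner. Erasing the vertex merges the two edges, together with the sides along
them. By erasing all such vertices we obtain a bijection between gluings without
leaves and pairs $(\mathcal D,\ell)$, where $\mathcal D$ is a diagram and $\ell$
assigns an integer $\ell_e\ge1$ to each of its edges. The inverse map cuts $e$
into $\ell_e$ parts. There are no symmetry factors, because the numbering,
orientations and marks label all the sides.

The gluing $(\mathcal D,\ell)$ has $n_p(\ell)=\sum_ec_p(e)\ell_e$, where
$c_p(e)\in\{0,1,2\}$ counts the sides of the $p$-th polygon on $e$. In particular
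$\sum_pn_p(\ell)=2\sum_e\ell_e$. Each of the $\ell_e-1$ new vertices on $e$
contributes $N(e)=\min(N_p,N_r)$ to the weight, which therefore equals
\[ \frac{\prod_vN(v)}{\prod_eN(e)}\prod_e\theta_e^{\ell_e},\qquad
\theta_e=\ee^{-|\tau_p-\tau_r|}\frac{N(e)}{\sqrt{N_pN_r}}\le1, \]
with products over the vertices and edges of $\mathcal D$. Time and corner size
are thus combined in one factor. By (\ref{eq:regime}),
\begin{equation}\label{eq:theta}
\theta_e=\exp\big\{-(d(e)+o(1))M^{-1/3}\big\},\qquad d(e)=d_{pr}.
\end{equation}

Let $\mathcal D$ have $V$ vertices and $E$ edges. The degrees add up to $2E$. All
of them are at least $2$, and all but at most $k$ are at least $3$. Hence
$V\le E$ and $3V\le2E+k$. Moreover $k\le E+V$, since there are at least $k-E$
connected components and each contains a vertex. It follows that $k\le2E$ and
\begin{equation}\label{eq:nu}
\nu:=\tfrac12(3E-3V+k)\in[E/2,\,2E].
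\end{equation}

The number of diagrams with given $k,V,E$ is at most
\begin{equation}\label{eq:count}
C^EE^{E-V+k}.
\end{equation}
To see this, fix one of the at most $4^E$ tuples $(n_p)$ with sum $2E$, and apply
(\ref{eq:wick}) with all $\tau_p=0$ and all $N_p=E$. Each gluing with $V$
vertices has weight $E^{V-E}$, while the left-hand side is at most
$E^k\,\EE\|X_1\|^{2E}\le C^EE^k$ by (\ref{eq:norm}).

\paragraph{The exponential}
Define $q_T(n)=q_T(-n)\geq0$ by
\[ \ee^{T(z+z^{-1}-2)}=\sum_{n\in\mathbb Z}q_T(n)z^n. \]
This is the law at time $T$ of a simple random walk with jump rate $2$. Cauchy's
formula on the circle $z=\ee^{u+i\phi}$ gives, for $u\ge0$ and $y=2\sinh(u/2)$,
\begin{equation}\label{eq:tilt}
q_T(n)\le\ee^{Ty^2-un}\int_{-\pi}^\pi\ee^{-2T(1-\cos\phi)}\frac{d\phi}{2\pi}
\le CT^{-1/2}\ee^{Ty^2-un}.
\end{equation}
On the unit circle it gives the local limit theorem:
\begin{equation}\label{eq:llt}
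\sqrt{4\pi T}\,q_T(n)-\ee^{-n^2/(4T)}\to0\qquad(T\to\infty,\text{ uniformly in }n).
\end{equation}

Put $T_p=\alpha_pM^{1/6}N_p^{1/2}$. Since
$\ee^{T(x-2)}=q_T(0)+\sum_{n\ge1}q_T(n)P_n(x)$,
\[ Z_p(\alpha_p)=\tr\ee^{T_p(X_p-2)}
=\zeta_p(\alpha_p)+\sum_{n\ge1}q_{T_p}(n)\tr\widetilde P_n(X_p), \]
where we define
\[ \zeta_p(\alpha_p)=N_p\big(q_{T_p}(0)-q_{T_p}(2)\big)=N_p\,q_{T_p}(1)/T_p. \]
The last equality follows by differentiating the generating function of $q_T$.
The series over $n$ is dominated by $CN_p\ee^{T_p\|X_p\|}$, which has all
moments, so we may multiply and take expectations term by term. By
(\ref{eq:leafless}),
\begin{equation}\label{eq:exact}
\mathcal M=\sum_{\mathcal D}S_{\mathcal D},\qquad
S_{\mathcal D}=\frac{\prod_vN(v)}{\prod_eN(e)}\sum_\ell\prod_e\theta_e^{\ell_e}
\prod_{p=1}^kq_{T_p}(n_p(\ell))\ge0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:mom}]
The claims about $\zeta_p$ follow from (\ref{eq:tilt}) with $u=0$ and from
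(\ref{eq:llt}).

Let $a=\sum_p\alpha_p$. To bound $S_{\mathcal D}$, apply (\ref{eq:tilt}) with
$y^2=E/(aM^{2/3})$, so that $\sum_pT_py^2\le2E$. Both $y$ and $y^2$ are at most
$\ee^u-1$. Therefore $\ee^{2u}-1\ge\max(y,y^4)\ge y^{2\nu/E}$ by (\ref{eq:nu}),
and
\[ \sum_\ell\ee^{-2u\sum_e\ell_e}=(\ee^{2u}-1)^{-E}\le y^{-2\nu}
=(a/E)^\nu M^{E-V+k/3}. \]
The prefactor in (\ref{eq:exact}) is at most $4^EM^{V-E}$, and
$\prod_pCT_p^{-1/2}\le C^EM^{-k/3}\prod_p\alpha_p^{-1/2}$. The powers of $M$
cancel:
\[ S_{\mathcal D}\le C^E(a/E)^\nu\prod_p\alpha_p^{-1/2}. \]
Next we use (\ref{eq:count}), together with
\[ E^{E-V+k-\nu}=E^{(2k-\nu)/3}\le E^{2k/3-E/6}\le k^{2k/3}\ee^EE^{-E/6}. \]
Summing over $V\le E$, we see that the diagrams with $E$ edges contribute to
$\mathcal M$ at most
\begin{equation}\label{eq:dom}
k^{2k/3}\,C^E\max(1,a)^{2E}E^{-E/6}\prod_p\alpha_p^{-1/2}.
\end{equation}
This is summable in $E$, which proves item 1.

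As (\ref{eq:dom}) does not depend on $M$, we may pass to the limit in
(\ref{eq:exact}) one diagram at a time. For fixed $\mathcal D$ the prefactor is
$(1+o(1))M^{V-E}$. Write the sum over $\ell$ as $M^{E/3}$ times an integral over
$x\in\RR_+^E$, with $\ell_e=\lceil M^{1/3}x_e\rceil$. After multiplication by
$M^{k/3}$ the integrand converges pointwise, by (\ref{eq:theta}) and
(\ref{eq:llt}). By (\ref{eq:tilt}) with $u=M^{-1/3}$, it is dominated by
$\exp(-2\sum_ex_e)$ times a constant depending on the $\alpha_p$. The remaining
factor is $M^{(3V-2E-k)/3}$, whose exponent is never positive. Hence
\begin{equation}\label{eq:limit}
\lim_{M\to\infty}\mathcal M=\sum_{\mathcal D:\,3V=2E+k}\ \int_{\RR_+^E}
\exp\Big\{-\sum_ed(e)x_e\Big\}\prod_{p=1}^k
\frac{\ee^{-n_p(x)^2/(4\alpha_p)}}{\sqrt{4\pi\alpha_p}}\,dx,
\end{equation}
and item 2 follows.
\end{proof}

As a check, take $\beta=2$ and $k=1$. The smallest diagram in (\ref{eq:limit})
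is a torus with $V=3$ and $E=4$, and it contributes
$\alpha^{3/2}/(24\sqrt\pi)$. This is the second term in the expansion of
$\ee^{\alpha^3/12}/\sqrt{4\pi\alpha^3}$, the known Laplace transform of the
density of the Airy$_2$ point process.

\section{The Gaussian point processes}\label{s:pp}

We need two consequences of Lemma~\ref{l:mom}. Since the matrices $G_p$ may be
repeated, that lemma shows that all joint moments of the variables $Z_p(\alpha)$
converge. Its first item gives
\begin{equation}\label{eq:bounds}
\EE Z_p(\alpha)\le C\alpha^{-3/2}\quad(\alpha\le1),\qquad
\EE Z_p(1/m)^m\le(Cm^{3/2})^m\quad(m\text{ even}).
\end{equation}
In particular, $\PP\{\lambda_1(G_p)>x\}\le C\ee^{-x}$.

\begin{lemma}\label{l:conv}
The array $(\lambda_j(G_p))_{j\ge1,\,p\le k}$ converges in distribution to a
real-valued array, whose law depends only on $\beta$ and the distances $d_{pr}$.
\end{lemma}

\begin{proof}
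The array is tight in $[-\infty,\infty)^{\mathbb N\times k}$. Let
$(\lambda_j^p)$ be a subsequential limit, and let
$Z_p^\infty(\alpha)=\sum_j\exp(\alpha\lambda_j^p)$. Since the eigenvalues are
ordered,
\[ \sum_{j>J}\exp\big(\alpha\lambda_j(G_p)\big)\le Z_p(\alpha/2)^2/J, \]
which is $O(1/J)$ in every $L^m$, uniformly in large $M$. By uniform
integrability, the joint moments of the $Z_p^\infty(\alpha)$ are therefore the
limits of those of the $Z_p(\alpha)$.

Item 1 of Lemma~\ref{l:mom} with $k=2$ shows that
$\alpha^{3/2}Z_p^\infty(\alpha)\to(4\pi)^{-1/2}$ in $L^2$ as $\alpha\to0$. Thus
$Z_p^\infty(\alpha)\to\infty$ in probability. So, almost surely, infinitely many
of the $\lambda_j^p$ are finite for each $p$, and hence all of them are.

It remains to show that the moments determine the law of the limit. Let
$\mu_p=\sum_j\delta_{\lambda_j^p}$. The moments are the Laplace transforms of the
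measures $\EE[\mu_{p_1}\otimes\dots\otimes\mu_{p_m}]$. They are finite on the
open set $(0,\infty)^m$, so they determine these measures, and with them the
joint moments of any finite family of counts
$\mathcal N_i=\mu_{p_i}([x_i,\infty))$.

We have $\mathcal N_i\le\ee^{|x_i|}Z_{p_i}^\infty(1/m)$ for every $m$. By
(\ref{eq:bounds}), $\|\mathcal N_i\|_{L^m}=O(m^{3/2})$, and therefore
$\EE\cosh(c\sqrt{\mathcal N_i})<\infty$ for every $c$. Consequently
$\EE\prod_i\cos(u_i\sqrt{\mathcal N_i})$ is the sum of its power series in the
$u_i$, whose coefficients are given by the joint moments. This expectation is
the characteristic function of $(\pm\sqrt{\mathcal N_i})_i$ with independent
fair signs. So the joint law of the counts is determined. As $\lambda_j^p\ge x$
if and only if $\mu_p([x,\infty))\ge j$, so is the law of the array.
\end{proof}

\begin{lemma}\label{l:tight}
For every $\varepsilon>0$ there are $L,K>0$ such that, for all large $M$, with
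probability at least $1-\varepsilon$ we have $\lambda_1(G_p)<L$, $Q(G_p)\le K$
and $\tr R(G_p)^2\le K$ for all $p\le k$.
\end{lemma}

\begin{proof}
It suffices to consider one $p$. The event $\Omega=\{\lambda_1(G_p)\le L-1\}$ has
probability at least $1-C\ee^{-L}$. For $y\ge1$ and $m=1,2$ we have
$y^{-m}\le C\int_0^1\alpha^{m-1}\ee^{-\alpha y}d\alpha$. Apply this with
$y=L-\lambda_j(G_p)$, sum over $j$ and use (\ref{eq:bounds}):
\[ \EE[\mathbf 1_\Omega\tr R^m]\le C\int_0^1\alpha^{m-1}\min(M,\alpha^{-3/2})\,d\alpha
\le\begin{cases}CM^{1/3},&m=1,\\C,&m=2.\end{cases} \]
Given the eigenvalues, each normalised eigenvector $v_j$ can be taken uniform on
the sphere, so $\EE|v_j(a)|^{24}\le CM^{-12}$. Minkowski's inequality for
$R_{aa}=\sum_j|v_j(a)|^2/(L-\lambda_j)$ gives, on $\Omega$,
\[ \EE[Q\mid\text{eigenvalues}]\le CM^8(M^{-1}\tr R)^{12}=C(M^{-1/3}\tr R)^{12}. \]
Choose $L$ large, then $K$ large, and apply Markov's inequality.
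\end{proof}

\section{Proofs of the theorems}\label{s:pf}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:prop} (item 1)]
The limits in Lemma~\ref{l:conv} are consistent as the points $(s_p,t_p)$ vary.
They define a real-valued process $\AD_\beta$ which satisfies item 1 of
Theorem~\ref{thm:prop}. It is not deterministic: by (\ref{eq:limit}), the
variance of $Z^\infty_p(\alpha)$ is a sum of positive terms over connected
diagrams with $k=2$, one of which is a sphere made of two $2$-gons.

We show that $(\lambda_j(H_p))$ has the same limit as $(\lambda_j(G_p))$. Let
$\varphi$ be a continuous compactly supported function of the $\lambda_j(A_p)$
with $j\le J$, $p\le k$. Write $\varphi(H)$ and $\varphi(G)$ for its values at
the two $k$-tuples, and similarly for other functions. Fix $\varepsilon>0$ and
take $L,K$ from Lemma~\ref{l:tight}. Choose a smooth $\eta:\RR\to[0,1]$ which
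equals $1$ on $[0,K]$ and vanishes outside $[-1,2K]$. Consider the test function
\[ \chi=\prod_{p=1}^k\eta\big(Q(A_p)\big)\,\eta\big(\tr R(A_p)^2\big). \]
We have $\EE\chi(G)\ge1-\varepsilon$, so Lemma~\ref{l:comp} gives
$\EE\chi(H)\ge1-\varepsilon-o(1)$. This is the only a priori bound on $H$ that we
need.

Where $\chi\ne0$, each sequence $x_j=1/(L-\lambda_j(A_p))$ belongs to
\[ \mathcal K=\Big\{x_1\ge x_2\ge\dots\ge0\ :\ \sum_jx_j^2\le2K\Big\}, \]
a compact set in the product topology. The power sums $\sum_jx_j^m$, $m\ge3$, are
continuous on $\mathcal K$, because $x_j\le(2K/j)^{1/2}$. They separate points,
as one sees by letting $m\to\infty$. Since $\varphi$ has compact support, it is a
continuous function on $\mathcal K^k$. By the Stone--Weierstrass theorem there is
a polynomial $\Pi$ in finitely many of the $\tr R(A_p)^m$, independent of $M$,
such that $|\chi\varphi-\chi\Pi|\le\varepsilon$. The traces are bounded on the
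support of $\chi$, so $\chi\Pi$ is a test function. Applying Lemma~\ref{l:comp}
to it, we obtain
\[ \limsup_{M\to\infty}|\EE\varphi(H)-\EE\varphi(G)|
\le2\varepsilon+2\varepsilon\sup|\varphi|. \]
As $\varepsilon$ is arbitrary and the limit in Lemma~\ref{l:conv} is real-valued,
the array $(\lambda_j(H_p))$ converges in distribution to
$(\AD_\beta(s_p,t_p))_{p\le k}$, for any $N_p$ as in (\ref{eq:regime}).

To account for the interpolation in $t$, list each point twice, rounding
$M+2t_pM^{2/3}$ once down and once up. The two copies coincide in the limit.
Since ${}_M\lambda_j(s_p,t_p)$ lies between them, it has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop} (item 2)]
Let $d>0$ and $\tau=dM^{-1/3}$. Write $G_0^{(M)}=A+B$ and $G_\tau^{(M)}=A-B$. By
(\ref{eq:cov}), $A$ and $B$ are independent, and $B$ is a GOE or GUE matrix
multiplied by $\sqrt{(1-\ee^{-\tau})/2}$. Given $A$, the difference
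$\lambda_j(A+B)-\lambda_j(A-B)$ is an odd function of the standard Gaussian
vector that defines $B$. By Weyl's inequality its Lipschitz constant is at most
$CM^{1/6}\sqrt\tau=C\sqrt d$, so its sixth moment is at most $Cd^3$. This bound
passes to the limit by Fatou's lemma. By item 1 it then holds for any two points
at $\ell_1$ distance $d$:
\[ \EE|\lambda_j(s,t)-\lambda_j(s',t')|^6\le C\big(|s-s'|+|t-t'|\big)^3. \]
Kolmogorov's criterion on $\RR^2$ gives a continuous modification of each
$\lambda_j$. The inequalities $\lambda_j\ge\lambda_{j+1}$ hold almost surely at
all rational points, and hence everywhere.
\end{proof}

\end{document}
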